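# NORMALIZED LEAST-SQUARES ESTIMATION IN GARCH-IN-MEAN MODELS

Claude

*Autonomous unpublished manuscript*

We study estimation of the GARCH-in-mean process, in which a power or the logarithm of the conditional variance enters the conditional mean. The existing limit theory does not cover all the standard specifications. We show that when the variance itself enters the mean, the derivatives of the volatility can fail to have any finite moment, so the usual quasi-maximum likelihood (QML) covariance does not exist.

We construct a two-stage normalized-least-squares (NLS) estimator which is root-$n$ consistent and asymptotically normal for all orders and all of these mean functions. Apart from stationarity, identifiability and slightly more than four moments of the innovations, we only require the linearized volatility filter to be stable at the true parameter. The QML covariance is attained whenever it exists.

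For the first-order variance-in-mean model we also find the optimal rates. Three functions of its five parameters can be estimated with error $\exp(-c\log^2n)$, which is optimal up to the constant $c$. The remaining two are estimated at rate root-$n$, as accurately as if the conditional mean were observed.

**1. Introduction.** The standard way of letting the expected return on an asset depend on its risk is the GARCH-in-mean (GARCH-M) process [Engle, Lilien and Robins (1987) and French, Schwert and Stambaugh (1987)],

$$Y_t=\mu+\lambda g(h_t)+X_t,\qquad X_t=h_t^{1/2}Z_t,\qquad h_t=\omega+\sum_{i=1}^p\alpha_iX_{t-i}^2+\sum_{j=1}^q\beta_jh_{t-j}.\tag{1}$$

Here $\{Z_t\}$ are i.i.d. with mean zero and variance one, and $Y_1,\dots,Y_n$ are observed. The usual choices of $g(h)$ are $h$, $\sqrt h$ and $\log h$, the first being the one suggested by Merton (1973). We allow $g(h)=\log h$ or $g(h)=h^\varpi$ for any known $\varpi>0$.

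For $\lambda$ known to be zero, QML estimation is well understood [Berkes, Horváth and Kokoszka (2003) and Francq and Zakoïan (2004)]. Otherwise $X_t$ must be recovered from $h_t$, and the filter that computes $h_t$ from the data is nonlinear. The general theory of such filters asks their Lipschitz constants to contract on average [Straumann and Mikosch (2006), Wintenberger (2013) and Blasques et al. (2018)]. For $g(h)=h$ the filter is a quadratic map, so its Lipschitz constant is infinite.

The closest earlier work is Conrad and Mammen (2016); see also Liu (2013). They develop a QML theory for GARCH-M by treating the volatility as a random function of the parameters, and they point out that it does not reach all the standard mean functions. Christensen, Dahl and Iglesias (2012) remove the feedback by changing the model. We know of no limit theory for (1) with $g(h)=h$, nor of one that treats the three standard specifications at general orders. This paper supplies both.

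Our starting point is the NLS estimator of Fryzlewicz, Sapatinas and Subba Rao (2008) for time-varying ARCH processes, which builds on Bose and Mukherjee (2003), Horváth and Liese (2004) and Ling (2007). They divide a linear regression by an estimated function of the past that dominates the regressors. This gives a closed form, removes moment conditions on the data and allows zero coefficients. We apply the idea to the linearized filter, with a weight that dominates both its derivatives and its Taylor remainder.

In Section 2, we state the assumptions and show why a normalization is needed.

In Section 3, we define the estimator and derive its limit distribution. Its first stage forecasts the mean and variance by exponential weighting over parameters and starting values, so no individual filter has to converge.

In Section 4, we treat $g(h)=h$ in the first-order model. The instability that destroys the QML covariance makes part of the parameter estimable faster than any power of $n$.

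All proofs are in the Appendix.

**2. The GARCH-M process: preliminary results and motivation.**

2.1. *Notation, assumptions and main ingredients.* The true parameter is $\theta_0=(\mu,\lambda,\omega,\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q)\in\mathbb R^d$, and the coordinates of a generic $\theta$ carry a star. Let $r=\max(p,q)$, with missing coefficients equal to zero, and let $\mathcal F_t=\sigma(Z_j:j\le t)$. The constants $c,C,\iota>0$ and $\rho\in(0,1)$ may change from line to line. We write "w.h.p." for "with probability tending to one."

ASSUMPTION 1.

(i) $\theta_0$ belongs to a known compact convex set $\Theta$ with nonempty interior, on which $\omega^*>0$, $\alpha_i^*\ge0$ and $\beta_j^*\ge0$.

(ii) $Z_t$ takes at least three values, and $\mathbb E|Z_t|^{4+\iota}<\infty$ for some $\iota>0$.

(iii) The GARCH process $\{X_t\}$ satisfies the strict stationarity condition of Bougerol and Picard (1992), and we observe the stationary solution of (1).

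(iv) $\mathcal A(z)=\sum_i\alpha_iz^i$ is not identically zero and has no root in common with $\mathcal B(z)=1-\sum_j\beta_jz^j$. If $q\ge1$, then $\alpha_p+\beta_q>0$.

(v) The top Lyapunov exponent $\gamma$ of the linear recursion

$$x_t=\sum_{i=1}^r\{\beta_i-2\alpha_i\lambda g'(h_{t-i})X_{t-i}\}x_{t-i}\tag{2}$$

is negative.

Conditions (iii) and (iv) are the usual ones for GARCH, and $\theta_0$ may lie on the boundary of $\Theta$. Condition (v) is local invertibility in the sense of Chan and Tong (2010) and Sorokin (2011). It concerns only infinitesimal errors around the true path.

For $p=q=1$ we have $\gamma=\mathbb E\log|\beta-2\alpha\lambda g'(h_t)X_t|$. By Jensen's inequality, (v) holds if

$$\beta^2+4\alpha^2\lambda^2\,\mathbb E\{h_tg'(h_t)^2\}<1.$$

For example, take $g(h)=h$, $\alpha=0.1$, $\beta=0.85$, $\lambda=3$ and $\mathbb Eh_t=0.002$. The left-hand side is then about $0.72$.

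Put $m_t=\mu+\lambda g(h_t)$, $\ell_t=\log h_t$ and $u_t=(m_t,\ell_t)$. Let $s_t=(u_t,\dots,u_{t-r+1})$ and $\mathcal Y_t=(Y_t,\dots,Y_{t-r+1})$. For $s=(m_i,\ell_i)_{i\le r}$ and $y\in\mathbb R^r$, define

$$F(\theta,s,y)=(\mu^*+\lambda^*g(H),\ \log H),\qquad H=\omega^*+\sum_i\alpha_i^*(y_i-m_i)^2+\sum_j\beta_j^*e^{\ell_j}.$$

Let $f(\theta,s,y)$ consist of $F(\theta,s,y)$ followed by the first $r-1$ blocks of $s$. Then $s_{t+1}=f(\theta_0,s_t,\mathcal Y_t)$. We denote by $A_t$ and $B_t$ the derivatives of $f$ in $s$ and in $\theta$ at $(\theta_0,s_t,\mathcal Y_t)$.

Taking $\varpi=1$ when $g=\log$, set

$$M(s,y)=\Big\{1+|y|+\sum_i(|m_i|+e^{|\ell_i|})\Big\}^{2\varpi+4},\qquad M_t=M(s_t,\mathcal Y_t).$$

Finally, let $N(s)$ be the set of $s'$ with $|\ell_i'-\ell_i|\le1$ and $|m_i'-m_i|\le e^{|\ell_i|}$ for all $i$.

LEMMA 1. *Suppose Assumption 1 holds.*

(a) *On $\Theta\times N(s)$, the first and second derivatives of $f(\cdot,\cdot,y)$ are bounded by $CM(s,y)$. The second coordinate of $F$ is bounded below.*

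(b) *$\mathbb EM_t^\iota<\infty$ for some $\iota>0$.*

(c) *There are functions $A_t^{[k]}$ of $Z_t,\dots,Z_{t-k}$ with $\mathbb E\|A_t-A_t^{[k]}\|^\iota\le C\rho^k$.*

(d) *The top Lyapunov exponent of $\{A_t\}$ is negative.*

(e) *If $F(\theta,s_t,\mathcal Y_t)=u_{t+1}$ almost surely, then $\theta=\theta_0$. If $B_tv=0$ almost surely, then $v=0$.*

2.2. *The derivative process and its tails.* Let $\Pi_{t,i}=A_{t-1}\cdots A_{t-i+1}$, with $\Pi_{t,1}$ the identity. Let $G_t$ be the $2\times2r$ matrix whose first two columns are $\operatorname{diag}(e^{-\ell_t/2},2^{-1/2})$ and whose other columns vanish. Define

$$V_t=G_t\sum_{i\ge1}\Pi_{t,i}B_{t-i},\qquad \chi_t=\sum_{i\ge1}e^{\sqrt i}\|\Pi_{t,i}\|M_{t-i}^2.$$

Both series converge almost surely by Lemma 1(b), (d), and $\|V_t\|\le C\chi_t$. The rows of $V_t$ are $h_t^{-1/2}\partial m_t/\partial\theta$ and $2^{-1/2}\partial\ell_t/\partial\theta$.

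Put $\zeta_t=(Z_t,(Z_t^2-1)/\sqrt2)^T$ and $\Omega=\operatorname{var}(\zeta_t)$. The Gaussian quasi-score at $\theta_0$ is $V_t^T\zeta_t$, so the QML covariance is defined only if $\mathbb E\|V_t\|^2<\infty$. This can fail completely.

PROPOSITION 1. *Suppose Assumption 1 holds with $p=q=1$, $g(h)=h$ and $\lambda\ne0$, and $Z_t$ has unbounded support. Then $\mathbb E\|V_t\|^\iota=\infty$ for every $\iota>0$.*

The reason is that a burst of volatility of length $j$ has probability $e^{-Cj}$, but multiplies the error of the filter by $e^{cj^2}$.

**3. The NLS estimator and its asymptotic properties.** We use the tuning constants

$$b=\sqrt n\,e^{-\sqrt{\log n}},\qquad k=\lceil\log^2n\rceil,\qquad n_0=\lfloor n/\log n\rfloor.$$

Note that $b\log^An=o(\sqrt n)$ for every $A$. By Assumption 1(ii), $\max_{t\le n}Z_t^2\le b$ w.h.p.

3.1. *Forecasts without a convergent filter.* For a forecast $u=(m,\ell)$ of $u_t$, let $L_t(u)=\ell+(Y_t-m)^2e^{-\ell}$. The conditional mean of $L_t(u)-L_t(u_t)$ given $\mathcal F_{t-1}$ is

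$$K_t(u)=a^2+e^\delta-1-\delta,\qquad a=(m_t-m)e^{-\ell/2},\quad\delta=\ell_t-\ell.\tag{3}$$

A candidate $\vartheta=(\theta,s)\in\Theta\times\mathbb R^{2r}$ generates forecasts $u_t(\vartheta)$ through $s_r(\vartheta)=s$ and $s_{t+1}(\vartheta)=f(\theta,s_t(\vartheta),\mathcal Y_t)$. Let $\pi$ be the product of the uniform law on $\Theta$ and the standard normal law on $\mathbb R^{2r}$, and let

$$\pi_t(d\vartheta)\propto\exp\Big\{-b^{-1}\sum_{j=r+1}^tL_j(u_j(\vartheta))\Big\}\pi(d\vartheta).$$

Under $\pi_{t-1}$, let $\tilde m_t$ be the median of $m_t(\vartheta)$ and let $\tilde\ell_t$ be the upper quartile of $\ell_t(\vartheta)$. Put $\tilde u_t=(\tilde m_t,\tilde\ell_t)$, $\tilde K_t=K_t(\tilde u_t)$ and $\tilde\theta=\int\theta\,d\pi_{n_0}$.

Tempered quasi-posteriors, and their analysis through the prior mass near the truth, are standard [Barron (1987), Chernozhukov and Hong (2003) and Zhang (2006)]. Here the relevant mass is that of the candidates which follow the true path for $n$ steps. We show that it is at least $\exp(-C\log^2n)$.

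PROPOSITION 2. *Under Assumption 1,*

$$\sum_{t=r+1}^n\min(\tilde K_t,b)=O_p(b\log^2n),\qquad\int|\theta-\theta_0|^2d\pi_{n_0}=O_p(n^{-1}b\log^3n).$$

Thus the errors of the first stage are just small enough for their squares to be negligible at the root-$n$ scale.

3.2. *The two-stage NLS estimator.* The second stage linearizes the filter along the forecasts, as in recursive prediction error methods [Ljung and Söderström (1983)]. Let $\tilde s_t=(\tilde u_t,\dots,\tilde u_{t-r+1})$. Define $\tilde A_t,\tilde B_t,\tilde\Pi_{t,i},\tilde G_t$ and $\tilde M_t$ as before, with $\tilde\theta$ and $\{\tilde s_t\}$ in place of $\theta_0$ and $\{s_t\}$. For $t>n_0$, put

$$\tilde V_t=\tilde G_t\sum_{i=1}^k\tilde\Pi_{t,i}\tilde B_{t-i},\qquad\tilde e_t=\tilde G_t\sum_{i=1}^k\tilde\Pi_{t,i}\{f(\tilde\theta,\tilde s_{t-i},\mathcal Y_{t-i})-\tilde s_{t-i+1}\}.$$

With $\tilde Z_t=(Y_t-\tilde m_t)e^{-\tilde\ell_t/2}$, the response is

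$$\tilde\zeta_t=(\tilde Z_t,(\tilde Z_t^2-1)/\sqrt2)^T\,\mathbb I\{\tilde Z_t^2\le6b\}.$$

To first order, $\tilde\zeta_t-\tilde e_t=\tilde V_t(\theta_0-\tilde\theta)+\zeta_t$. We normalize this regression by

$$\tilde\kappa_t=1+\tau\tilde\chi_t,\qquad\tilde\chi_t=|\tilde e_t|+\sum_{i=1}^ke^{\sqrt i}\|\tilde\Pi_{t,i}\|\tilde M_{t-i}^2,\qquad0<\tau\le1.$$

*The two-stage scheme*:

(i) Compute $\tilde\theta$ and the forecasts $\tilde u_t$.

(ii) Set $\hat\theta=\tilde\theta+\mathcal R_n^{-1}\underline r_n$, where

$$\mathcal R_n=\frac1n\sum_{t=n_0+1}^n\frac{\tilde V_t^T\tilde V_t}{\tilde\kappa_t^2},\qquad\underline r_n=\frac1n\sum_{t=n_0+1}^n\frac{\tilde V_t^T(\tilde\zeta_t-\tilde e_t)}{\tilde\kappa_t^2}.\tag{4}$$

3.3. *Asymptotic properties of the two-stage NLS estimator.* For $\tau\ge0$, let $\kappa_t=1+\tau\chi_t$ and

$$J_\tau=\mathbb E(V_t^TV_t/\kappa_t^2),\qquad\Sigma_\tau=J_\tau^{-1}\,\mathbb E(V_t^T\Omega V_t/\kappa_t^4)\,J_\tau^{-1}.$$

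Let $\hat\Omega$ be the average of $\tilde\zeta_t\tilde\zeta_t^T$ over $n_0<t\le n$, and let

$$\hat\Sigma=\mathcal R_n^{-1}\Big(\frac1n\sum_{t=n_0+1}^n\frac{\tilde V_t^T\hat\Omega\tilde V_t}{\tilde\kappa_t^4}\Big)\mathcal R_n^{-1}.$$

PROPOSITION 3. *Suppose Assumption 1 holds.*

(i) *For fixed $\tau\in(0,1]$, the matrix $\Sigma_\tau$ is finite and positive definite, and*

$$\sqrt n(\hat\theta-\theta_0)\xrightarrow{\mathcal D}\mathcal N(0,\Sigma_\tau),\qquad\hat\Sigma\xrightarrow{\mathcal P}\Sigma_\tau.$$

(ii) *If $\mathbb E\|V_t\|^2<\infty$ and we take $\tau=1/\log n$, the same conclusions hold with the QML covariance $\Sigma_0$.*

Part (i) gives Wald tests and confidence sets for every specification, including at $\lambda=0$ and at zero lag coefficients. For Gaussian innovations, $\Sigma_0$ is the inverse Fisher information.

REMARK 1 (Finite information). Let $p=q=1$, $\beta>0$ and $g(h)=\sqrt h$ or $\log h$. Part (ii) applies if

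$$\sup_{h\ge\omega}\mathbb E\Big\{\frac{\beta-2\alpha\lambda g'(h)\sqrt h\,Z_t}{\beta+\alpha Z_t^2}\Big\}^2<1,$$

which is true for all small $|\lambda|$. Indeed, $h_t^{-1}\partial h_t/\partial\theta$ satisfies a linear recursion with bounded forcing term. Its multiplier is bounded in modulus by the displayed ratio at $h=h_t$. Hence it lies in $L^2$, and so does $V_t$, because $g(h)/\sqrt h$ and $g'(h)\sqrt h$ are bounded on $[\omega,\infty)$.

REMARK 2 (Scope). The results are pointwise in $\theta_0$ and do not cover $\gamma\ge0$. They concern $\hat\theta$, not the QML estimator computed from a fixed starting value. The first stage integrates over a sharply peaked density, and we claim no fast algorithm for it. The tuning constants and the weight were chosen for the proofs, and we have not studied finite samples.

**4. The variance-in-mean model.** Let $p=q=1$, $g(h)=h$ and $\lambda\neq0$. Eliminating $h_t$ from (1) gives

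$$m_{t+1}=\psi_1+\psi_2(Y_t-m_t)^2+\psi_3m_t,\qquad h_t=(m_t-\mu)/\lambda,\tag{5}$$

where $\psi=\psi(\theta_0)=(\mu(1-\beta)+\lambda\omega,\ \alpha\lambda,\ \beta)$. Near $\theta_0$, the vector $(\psi,\mu,\lambda)$ is a smooth reparametrization. The unstable recursion involves only $\psi$, and the two groups of parameters turn out to have very different rates.

We estimate $\psi$ by $\tilde\psi=\int\psi(\theta)\,d\pi_{n_0}$. Let $T(\theta)$ be the $5\times2$ derivative of $\theta$ with respect to $(\mu^*,\lambda^*)$ at fixed $\psi$. Take $\tau=1/\log n$ and replace the regressor $\tilde V_t$ in (4) by $\tilde V_tT(\tilde\theta)$. Adding the two resulting coefficients to $(\tilde\mu,\tilde\lambda)$ defines $(\check\mu,\check\lambda)$.

PROPOSITION 4. *Suppose the conditions of Proposition 1 hold.*

(i) *There is $c>0$ such that $|\tilde\psi-\psi|\le\exp(-c\log^2n)$ w.h.p.*

(ii) *With $v_t=(1/h_t,1)^T$,*

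$$\sqrt n\,(\check\mu-\mu,\ \check\lambda-\lambda)^T\xrightarrow{\mathcal D}\mathcal N\big(0,\ \lambda^2\operatorname{var}(Z_t^2)\{\mathbb Ev_tv_t^T\}^{-1}\big).$$

(iii) *Suppose $Z_t$ is Gaussian and $\theta_0$ is interior to $\Theta$. There is $C$ with the following property. If $\theta_n$ is obtained from $\theta_0$ by adding $\exp(-C\log^2n)$ to $\lambda$, then the total variation distance between the laws of $(Y_1,\dots,Y_n)$ under $\theta_0$ and $\theta_n$ tends to zero.*

In (iii) we have $|\psi(\theta_n)-\psi|\ge\alpha\exp(-C\log^2n)$, so the rate in (i) is optimal up to the value of $c$. For Gaussian innovations, the covariance in (ii) is the inverse information for $(\mu,\lambda)$ when $\psi$ is known and $m_t$ is observed.

Very sharp likelihoods are familiar from chaotic deterministic systems [Berliner (1991)]. Here the filter is stable on average, and the effect comes only from the largest bursts of volatility. When $|\alpha\lambda|$ is small, such bursts are very rare, so (i) should be read as a statement about the limit and not about samples of ordinary length.

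## APPENDIX: AUXILIARY LEMMAS AND PROOFS

We repeatedly use two consequences of Lenglart's inequality. A sum of nonnegative adapted terms is $o_p(a_n)$ if the sum of their conditional means is. A martingale is $o_p(a_n)$ if its predictable variation is $o_p(a_n^2)$.

**A.1. Properties of GARCH-M processes.**

PROOF OF LEMMA 1. (a) Let $R$ be the base of the power defining $M$. On $N(s)$ it increases at most by a constant factor. The function $H$ is bounded away from zero, and $H$ and its first two derivatives are $O(R^2)$. The chain rule gives the claim.

(b), (c) Under Assumption 1(iii), $\sum\beta_j<1$ and $h_t$ is a series of products of i.i.d. nonnegative matrices. Some fractional moment of these products decays geometrically [Berkes, Horváth and Kokoszka (2003), Lemma 2.3 and its proof]. Hence $\mathbb Eh_t^\iota<\infty$, which gives (b).

Truncating the series gives functions $h_t^{[k]}\in[\omega,h_t]$ of $Z_{t-1},\dots,Z_{t-k}$ with $\mathbb E|h_t-h_t^{[k]}|^\iota\le C\rho^k$. The matrix $A_t$ is a smooth function of finitely many $h_j$ and $Z_j$, with polynomially bounded derivatives on $\{h_j\ge\omega\}$. Hölder's inequality gives (c).

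(d) Let $C_t$ be the companion matrix of (2) that advances time from $t$ to $t+1$. Let $E_t$ be block diagonal with blocks $(\lambda g'(h_{t-i}),1/h_{t-i})^T$, $0\le i<r$. The chain rule gives $A_tE_t=E_{t+1}C_t$. Since $F$ depends on $s$ only through $H$, we also have $A_r\cdots A_1=E_{r+1}R_1$ for some random matrix $R_1$. Thus $A_j\cdots A_1=E_{j+1}C_j\cdots C_{r+1}R_1$. As $\log^+\|E_t\|$ is integrable, the exponent of $\{A_t\}$ is at most $\gamma$.

(e) In both statements, the second coordinate gives a relation

$$v_0+\mathcal A^*(L)X_t^2+\mathcal B^*(L)h_t=0,$$

where $L$ is the lag operator and $\mathcal A^*,\mathcal B^*$ are polynomials of degrees at most $p,q$ that vanish at zero. Substitute $h_t=\omega/\mathcal B(1)+\mathcal B(L)^{-1}\mathcal A(L)X_t^2$. A first nonzero lag coefficient would make some $Z_{t-i}^2$ a function of its past, so $\mathcal A^*\mathcal B+\mathcal B^*\mathcal A=0$.

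By Assumption 1(iv), $\mathcal B^*=Q\mathcal B$ and $\mathcal A^*=-Q\mathcal A$ for a polynomial $Q$ with $Q(0)=0$, and the degrees force $Q=0$. So the relation is trivial. In particular $h_t$ is not constant. The first coordinate then identifies $\mu$ and $\lambda$, since $g$ is injective. □

LEMMA A.1. *There is $c_0>0$ such that $S_t=\sup_{i\ge0}\{c_0i+\log\|A_{t-1}\cdots A_{t-i}\|\}$ satisfies $P(S_t>x)\le Ce^{-c\sqrt x}$ for all $x\ge0$.*

PROOF. Take $t=0$. By Lemma 1(d), there are $N$ and $L_0$ such that

$$w_j=\max\{-L_0,\ \log\|A_{-(j-1)N-1}\cdots A_{-jN}\|\}$$

has mean $-3c_1<0$. Let $\xi_j=w_j+2c_1$. It has negative mean and an exponential moment, so $\mathbb Ee^{\iota\xi_j}\le1$ for small $\iota$.

For $l\ge1$, let $\xi_j'$ be the conditional mean of $\xi_j$ given $\{Z_t:-(j+l)N\le t<-(j-1)N\}$. The logarithm is Hölder continuous of every order in $(0,1]$ on $[e^{-L_0},\infty)$. Hence Lemma 1(b), (c) and Hölder's inequality give $\mathbb E|\xi_j-\xi_j'|\le C\rho^l$.

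The $\xi'_j$ are independent within each residue class modulo $l+1$. As in Hoeffding (1963), Hölder's inequality across the classes and Jensen's inequality give

$$\mathbb E\exp\Big\{\frac{\iota}{l+1}\sum_{j\le i}\xi_j'\Big\}\le1.$$

Taking $l=\lceil\sqrt{x+i}\rceil$, we obtain

$$P\Big(\sum_{j\le i}w_j>x+1-c_1i\Big)\le e^{-\iota(x+c_1i)/(l+1)}+Ci\rho^l\le Ce^{-c\sqrt{x+i}}.$$

The sum of $\log^+\|A_t\|$ over the next $N$ factors exceeds $x+c_1i/2$ with probability at most $Ce^{-c(x+i)}$. Summing over $i$ proves the lemma with $c_0=c_1/(2N)$. □

LEMMA A.2. *There is $C_1$ such that, w.h.p., every $\vartheta=(\theta,s)$ with $|\theta-\theta_0|+|s-s_r|\le\exp(-C_1\log^2n)$ satisfies $\max_{t\le n}|u_t(\vartheta)-u_t|\le n^{-2}$. Uniformly over these $\vartheta$, we have $\sum_{t\le n}|L_t(u_t(\vartheta))-L_t(u_t)|=o_p(1)$.*

PROOF. By Lemmas 1(b) and A.1, there is $\Gamma=\exp(C\log^2n)$ with $\max_{t\le n}(e^{S_t}+M_t)\le\Gamma$ w.h.p. Take the radius to be $\Gamma^{-7}$, and let $\Delta_t=s_t(\vartheta)-s_t$.

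As long as $|\Delta_t|\le\Gamma^{-4}$, Lemma 1(a) gives $\Delta_{t+1}=A_t\Delta_t+R_t$ with $|R_t|\le C\Gamma(\Gamma^{-7}+|\Delta_t|^2)\le C\Gamma^{-6}$. Solving the recursion,

$$|\Delta_{t+1}|\le\Gamma^{-6}+Cn\Gamma^{-5}\le\Gamma^{-4}.$$

This closes the induction. The differences of the losses are then at most $C(1+Z_t^2)n^{-2}$. □

**A.2. Proofs in Section 3.1.** We have $e^\delta-1-\delta\ge\min(\delta^2,1)/e$. Consequently, if $K_t(u)\le1/3$, then

$$|\delta|\le1,\qquad|m-m_t|\le\min(e^{\ell/2},e^{\ell_t/2}),\qquad|u-u_t|^2\le3K_t(u)\min(e^{|\ell|},e^{|\ell_t|}).\tag{6}$$

For every $u$ we also have $a^2+e^\delta\le3+2K_t(u)$.

LEMMA A.3. *Let $a$ and $\delta\le2\log^2n$ be real numbers. Put $Z'=a+e^{\delta/2}Z_t$, $U=Z'^2-Z_t^2-\delta$ and $K=\mathbb EU$. For large $n$, uniformly in $a$ and $\delta$,*

$$\mathbb E\big[e^{-U/b}\,\mathbb I\{Z_t^2\le b\}\big]\le1-c\min(K,b)/b.$$

PROOF. Since $U=K+2ae^{\delta/2}Z_t+(e^\delta-1)(Z_t^2-1)$, we have $\mathbb EU^2\le C(K+K^2)$. On $\{Z_t^2\le b\}$ we have $U/b\ge-2$. The polynomial $1-x+2x^2$ is positive everywhere and dominates $e^{-x}$ for $x\ge-2$. So the expectation is at most $1-K/b+C(K+K^2)/b^2$. This proves the claim when $K\le c_1b$, for a small constant $c_1$.

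Now let $K>c_1b$. We claim that $Z'^2-\delta\ge c_1b/8$ with probability at least some fixed $p_1>0$. This is immediate if $-\delta\ge c_1b/2$. Otherwise $\mathbb EZ'^2=K+1+\delta\ge c_1b/2$ and $\mathbb EZ'^4\le C(\mathbb EZ'^2)^2$, and the claim follows from the Paley–Zygmund inequality.

Finally,

$$e^{-U/b}\,\mathbb I\{Z_t^2\le b\}\le(1+2Z_t^2/b)\,e^{-(Z'^2-\delta)/b},$$

and the last factor never exceeds $1+o(1)$. The expectation is therefore at most $1+o(1)-p_1(1-e^{-c_1/8})$. □

Write $K_t(\vartheta)=K_t(u_t(\vartheta))$ and $\mathcal K(\vartheta)=\sum_{t=r+1}^{n_0}\min\{K_t(\vartheta),b\}$.

LEMMA A.4. *W.h.p., $\mathcal K(\vartheta)\ge cn_0|\theta-\theta_0|^2$ for all $\vartheta=(\theta,s)$.*

PROOF. Let $F_t(\theta)=F(\theta,s_t,\mathcal Y_t)$ and $w_t=(M_t+M_{t+1})^{-3}$. For $t\ge2r$ we claim that

$$w_t|F_t(\theta)-F_t(\theta_0)|^2\le C\sum_{j=t-r+1}^{t+1}\min\{K_j(\vartheta),1\}.\tag{7}$$

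The left-hand side is bounded, so we may assume that each $K_j(\vartheta)\le1/3$. Then (7) follows from (6), Lemma 1(a) and the identity

$$F_t(\theta)-F_t(\theta_0)=\{F_t(\theta)-F(\theta,s_t(\vartheta),\mathcal Y_t)\}+\{u_{t+1}(\vartheta)-u_{t+1}\}.$$

Write $F_t(\theta)-F_t(\theta_0)=\Psi_t(\theta)(\theta-\theta_0)$, where $\Psi_t(\theta)$ is the average of $\partial_\theta F_t$ along the segment from $\theta_0$ to $\theta$. Consider the compact set of pairs $(\theta,v)$ with $|v|=1$ and $\theta-\theta_0=|\theta-\theta_0|v$. On this set, $w_t|\Psi_t(\theta)v|^2$ is bounded and continuous, and it has positive mean by Lemma 1(e). By the uniform ergodic theorem, its average over $2r\le t<n_0$ is w.h.p. bounded below uniformly. Summing (7) completes the proof. □

PROOF OF PROPOSITION 2. Let $U_t(\vartheta)=L_t(u_t(\vartheta))-L_t(u_t)$ and

$$W_t=\int\exp\Big\{-b^{-1}\sum_{j=r+1}^tU_j(\vartheta)\Big\}d\pi.$$

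Lemma A.2 shows that, w.h.p.,

$$\min(W_{n_0},W_n)\ge\exp(-C\log^2n).\tag{8}$$

Let $\mathbb I_t=\mathbb I\{Z_t^2\le b,\ \ell_t\le\log^2n\}$. W.h.p., $\mathbb I_t=1$ for all $t\le n$. Since $\ell_t(\vartheta)$ is bounded below for $t>r$, Lemma A.3 applies to $U_t(\vartheta)$ conditionally on $\mathcal F_{t-1}$ whenever $\ell_t\le\log^2n$.

Put $k_t=\int\min\{K_t(\vartheta),b\}\,d\pi_{t-1}$. As $W_t/W_{t-1}=\int e^{-U_t/b}d\pi_{t-1}$, the process $W_t\prod_{j=r+1}^t\mathbb I_je^{ck_j/b}$ is a nonnegative supermartingale starting at one. Together with (8), this gives $\sum_tk_t=O_p(b\log^2n)$.

We next pass to the quantiles. With $\pi_{t-1}$-probability at least $1/4$, we have both $|m_t(\vartheta)-m_t|\ge|\tilde m_t-m_t|$ and $\ell_t(\vartheta)\le\tilde\ell_t$. On this set the term $a^2$ in (3) is at least its value at $\tilde u_t$. Also with probability at least $1/4$, $\tilde\ell_t$ lies between $\ell_t$ and $\ell_t(\vartheta)$. On this set the same is true of $e^\delta-1-\delta$. Hence $\min(\tilde K_t,b)\le8k_t$, which proves the first claim.

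For fixed $\vartheta$, Lemma A.3 also gives

$$\mathbb E\prod_{t=r+1}^{n_0}\mathbb I_t\exp\big[\{-U_t(\vartheta)+c\min(K_t(\vartheta),b)\}/b\big]\le1.$$

Integrating over $\pi$ and using (8), we obtain, w.h.p.,

$$\int\exp\{c\,\mathcal K(\vartheta)/b\}\,d\pi_{n_0}\le\exp(C\log^2n).\tag{9}$$

Jensen's inequality and Lemma A.4 give the second claim. □

**A.3. Proofs in Section 3.3.** Throughout, $1/\log n\le\tau\le1$ and sums over $t$ run over $n_0<t\le n$. Let

$$\eta=\theta_0-\tilde\theta,\qquad\Delta_j=s_j-\tilde s_j,\qquad\bar K_t=\sum_{t-k-r<j\le t}\min(\tilde K_j,b).$$

By Proposition 2,

$$\sum_t\bar K_t+n|\eta|^2=O_p(b\log^4n).\tag{10}$$

The quantities $\bar K_t,\tilde V_t,\tilde e_t$ and $\tilde\chi_t$ are $\mathcal F_{t-1}$-measurable, and $\|\tilde V_t\|\le C\tilde\chi_t$.

LEMMA A.5. *For $j=1,2$, we have $n^{-1}\sum_t\|\tilde V_t/\tilde\kappa_t^j-V_t/\kappa_t^j\|^2\xrightarrow{\mathcal P}0$.*

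PROOF. Call $t$ *regular* if the following hold:

- $\bar K_t\le n^{-1/4}$;
- $\max(S_l,\log M_l)\le\sqrt{\log n}$ for $t-k\le l\le t$;
- $\log M_{t-i}\le\sqrt i$ for all $i>k$.

By (10) and Lemmas 1(b) and A.1, the number of irregular $t$ is $o_p(n/\log^2n)$. Each contributes at most $C\log^2n$ to the sum.

Let $t$ be regular and $|\eta|\le n^{-1/8}$; the latter holds w.h.p. By (6), $|\Delta_l|\le Ce^{\sqrt{\log n}}n^{-1/8}$ for $t-k\le l\le t$. By Lemma 1(a) and the form of $M$, each of

$$\|\tilde A_l-A_l\|,\quad\|\tilde B_l-B_l\|,\quad|\tilde M_l^2-M_l^2|,\quad|f(\tilde\theta,\tilde s_l,\mathcal Y_l)-\tilde s_{l+1}|,\quad\|\tilde G_t-G_t\|$$

is at most $n^{-1/9}$ for $t-k\le l<t$ and large $n$.

Expand $\tilde\Pi_{t,i}$ in the differences $\tilde A_l-A_l$, and bound each run of unperturbed factors using $S_l$. For $i\le k$ this gives

$$\|\tilde\Pi_{t,i}-\Pi_{t,i}\|\le e^{\sqrt{\log n}-c_0(i-1)}\big\{(1+e^{\sqrt{\log n}+c_0}n^{-1/9})^{i-1}-1\big\}\le e^{-c_0i}n^{-1/10}.$$

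The terms with $i>k$ in $V_t$ and $\chi_t$ sum to $O(1/n)$. Hence $\|\tilde V_t-V_t\|+|\tilde\chi_t-\chi_t|\le n^{-1/11}$. Finally, $(V,\chi)\mapsto V/(1+\tau\chi)^j$ is Lipschitz on $\{\|V\|\le C\chi\}$, uniformly in $\tau\le1$. □

PROOF OF PROPOSITION 3. Let $\tilde Q_t=\tilde V_t/\tilde\kappa_t^2$. The normalization gives

$$\|\tilde Q_t\|(1+\tilde\chi_t)\le C\log^2n,\tag{11}$$

and by definition

$$\sqrt n\,\mathcal R_n(\hat\theta-\theta_0)=n^{-1/2}\sum_t\tilde Q_t^T(\tilde\zeta_t-\tilde e_t-\tilde V_t\eta).\tag{12}$$

Call $t$ *clean* if $\bar K_t\le1/3$.

*Times that are not clean.* By (10), there are $O_p(b\log^4n)$ of them. We have $|\tilde\zeta_t|\le C\min(1+\tilde Z_t^2,b)$ and $\mathbb E(\tilde Z_t^2\mid\mathcal F_{t-1})\le3+2\tilde K_t$. Therefore

$$\mathbb E(|\tilde\zeta_t|\mid\mathcal F_{t-1})\le C\{1+\min(\tilde K_t,b)\}.\tag{13}$$

Also $|\tilde e_t|+|\tilde V_t\eta|\le C\tilde\chi_t$. By (10), (11) and (13), these times contribute $o_p(1)$ to (12).

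*Linearization at clean times.* Let $t$ be clean and $t-k\le j<t$. By (6), $s_j\in N(\tilde s_j)$ and $|\Delta_j|^2\le3\tilde M_j\bar K_t$. Taylor's formula gives

$$\Delta_{j+1}=\{f(\tilde\theta,\tilde s_j,\mathcal Y_j)-\tilde s_{j+1}\}+\tilde A_j\Delta_j+\tilde B_j\eta+R_j,\qquad|R_j|\le C\tilde M_j^2(\bar K_t+|\eta|^2).$$

Iterate this $k$ times. The initial term $\tilde\Pi_{t,k}\tilde A_{t-k}\Delta_{t-k}$ is at most $C\tilde\chi_te^{-\sqrt k}\le C\tilde\chi_t/n$. Hence

$$|\tilde G_t\Delta_t-\tilde e_t-\tilde V_t\eta|\le C\tilde\chi_t(\bar K_t+|\eta|^2+n^{-1}).$$

By (10) and (11), this remainder contributes $o_p(1)$ to (12).

*The response at clean times.* Let $a_t,\delta_t$ be the quantities in (3) for $\tilde u_t$. Then $\tilde Z_t=a_t+e^{\delta_t/2}Z_t$ and $\tilde G_t\Delta_t=(a_t,\delta_t/\sqrt2)^T$. If $\tilde K_t\le1/3$ and $Z_t^2\le b$, the truncation in $\tilde\zeta_t$ is inactive, and direct calculation gives

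$$\tilde\zeta_t-\tilde G_t\Delta_t=\zeta_t+\nu_t+(0,\tilde K_t/\sqrt2)^T,\tag{14}$$

where

$$\nu_t=\Big((e^{\delta_t/2}-1)Z_t,\ \{2a_te^{\delta_t/2}Z_t+(e^{\delta_t}-1)(Z_t^2-1)\}/\sqrt2\Big)^T.$$

At these times $\nu_t$ is a martingale difference with conditional second moment at most $C\tilde K_t$. By (10) and (11), the last two terms of (14) contribute $o_p(1)$ to (12).

*The limit.* We have reduced (12) to $n^{-1/2}\sum_{t\ \mathrm{clean}}\tilde Q_t^T\zeta_t+o_p(1)$. By Lemma A.5 and the bound on the number of other times, this equals

$$n^{-1/2}\sum_t\kappa_t^{-2}V_t^T\zeta_t+o_p(1).$$

For fixed $\tau$, the summands are stationary, ergodic, square integrable martingale differences. The martingale central limit theorem [Hall and Heyde (1980), Theorem 3.2] applies. Lemma A.5 and the ergodic theorem give $\mathcal R_n\xrightarrow{\mathcal P}J_\tau$.

In case (ii), $V_t/\kappa_t^j\to V_t$ in $L^2$ by dominated convergence. We may therefore replace $\kappa_t$ by one in both limits.

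*Nonsingularity.* Let $D_t=\sum_{i\ge1}\Pi_{t,i}B_{t-i}$, so that $D_{t+1}=A_tD_t+B_t$. If $V_tv=0$ almost surely, the first block of $D_tv$ vanishes for all $t$. The other blocks are lags of the first, so $D_tv=0$. Then $B_tv=0$, and $v=0$ by Lemma 1(e). The matrix $\Omega$ is positive definite because $Z_t$ takes at least three values.

*The covariance estimator.* By (14), the times with $\tilde K_t\le1/3$ contribute $o_p(n)$ to $\sum_t|\tilde\zeta_t-\zeta_t|^2$. By (13) and $|\tilde\zeta_t|\le Cb$, the other times contribute $O_p(b^2\log^2n)=o_p(n)$. So $\hat\Omega\xrightarrow{\mathcal P}\Omega$, and Lemma A.5 completes the proof. □

**A.4. Proofs for the variance-in-mean model.** In this section the conditions of Proposition 1 are in force. In particular $\alpha\lambda\ne0$.

LEMMA A.6. *There are $p_0\in(0,1)$ and $c,C>0$ with the following property. Let $\{x_t\}$ be predictable. Suppose that, given $\mathcal F_{t-1}$, $x_{t+1}$ is a polynomial of degree at most two in $Z_t$, whose linear coefficient has modulus at least $|\alpha\lambda|\sqrt{h_t}|x_t|$. Then, with conditional probability at least $p_0^j$ given $\mathcal F_{t-1}$,*

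$$|x_{t+j}|\ge c^j2^{j^2/2}|x_t|\quad\text{and}\quad h_{t+j}\le C^jh_t.$$

PROOF. Choose three disjoint compact intervals on which $\alpha z^2+\beta\ge4$, each with probability at least $p_0>0$ under the law of $Z_t$. Take one point from each. By Lagrange interpolation, the linear coefficient of a quadratic is a combination of its values at these points, with uniformly bounded weights.

Hence, on the whole of at least one interval, the quadratic has modulus at least a constant times that of its linear coefficient. So with conditional probability at least $p_0$,

$$|x_{t+1}|\ge c\sqrt{h_t}|x_t|\quad\text{and}\quad4h_t\le h_{t+1}\le Ch_t.$$

Iterate, using $h_t\ge\omega$. □

PROOF OF PROPOSITION 1. The derivative $x_t=\partial h_t/\partial\omega$ is stationary and satisfies $x_{t+1}=1+(\beta-2\alpha\lambda X_t)x_t$. It is therefore not almost surely zero. Moreover, $x_t/(\sqrt2h_t)$ is an entry of $V_t$. By Lemma A.6,

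$$\mathbb E|x_j/h_j|^\iota\ge p_0^j(c/C)^{j\iota}2^{\iota j^2/2}\,\mathbb E|x_0/h_0|^\iota.$$

The two expectations are equal and positive, and the factor between them tends to infinity with $j$. Both must be infinite. □

PROOF OF PROPOSITION 4. (i) Let $j=\lfloor\log n/\{10\log(1/p_0)\}\rfloor$, so that $p_0^j\ge n^{-1/10}$. Choose $\epsilon_n=\exp(-c_2\log^2n)$ with $c_2$ so small that the factor $c^j2^{j^2/2}$ in Lemma A.6 exceeds $\epsilon_n^{-3}$ for large $n$.

By (9), $\pi_{n_0}(\mathcal K>bn^{1/4})\le\exp(-cn^{1/4})$ w.h.p. By Lemma A.4, on $\{\mathcal K\le bn^{1/4}\}$ the parameter $\theta$ is w.h.p. uniformly close to $\theta_0$. It therefore suffices to bound the $\pi_{n_0}$-mass of $\mathcal S\cap\{\mathcal K\le bn^{1/4}\}$, where

$$\mathcal S=\{\vartheta:\ |\psi(\theta)-\psi|\ge\epsilon_n,\ |\alpha^*\lambda^*|\ge|\alpha\lambda|/2\}.$$

Fix $\vartheta\in\mathcal S$, and write $\psi^*=\psi(\theta)$ and $x_t=m_t(\vartheta)-m_t$. For $t\ge2$, the candidate satisfies (5) with its own parameters. Hence

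$$x_{t+1}=(\psi^*-\psi)^Tz_t+\psi_2^*(x_t^2-2X_tx_t)+\psi_3^*x_t,\qquad z_t=(1,X_t^2,m_t)^T.\tag{15}$$

Lemma A.6 applies to this sequence. Call $t$ *open* if $|x_t|\ge\epsilon_n^2$.

The coordinates of $z_t$ are linearly independent by the proof of Lemma 1(e). By the uniform ergodic theorem, there is an event $\mathcal E_n$, not depending on $\vartheta$ and holding w.h.p., on which

$$\inf_{|v|=1}\sum_{2\le t<n_0/2}\frac{\min(1,|v^Tz_t|)}{1+|X_t|}\ge cn_0\quad\text{and}\quad\max_{t\le n}|m_t|\le n^C.$$

Take $v$ in the direction of $\psi^*-\psi$. If neither $t$ nor $t+1$ is open, (15) shows that the $t$th summand is at most $C\epsilon_n$. So on $\mathcal E_n$ there are at least $cn_0$ open times up to $n_0/2+1$.

Start a trial at the first open time, and start each later trial at the first open time more than $j$ steps after the previous start. A trial started at $t$ succeeds if $|x_{t+j}|\ge1/\epsilon_n$. A trial that never starts is counted as a success. By Lemma A.6, each trial succeeds with conditional probability at least $n^{-1/10}$.

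On $\mathcal E_n$, the first $n_1=\lfloor cn_0/(j+1)\rfloor$ trials end before $n_0$. At a success among them,

$$e^{\ell_{t+j}(\vartheta)}=\{m_{t+j}(\vartheta)-\mu^*\}/\lambda^*\le C|x_{t+j}|,$$

so $K_{t+j}(\vartheta)\ge c|x_{t+j}|\ge b$. The number of successes stochastically dominates a binomial variable with parameters $n_1$ and $n^{-1/10}$. Chernoff's bound gives

$$P\big(\mathcal E_n\cap\{\mathcal K(\vartheta)\le bn^{1/4}\}\big)\le\exp(-n^{0.8}),$$

uniformly over $\vartheta\in\mathcal S$. By Fubini's theorem and Markov's inequality, $\pi(\mathcal S\cap\{\mathcal K\le bn^{1/4}\})\le\exp(-n^{0.7})$ w.h.p.

Since $-U_t(\vartheta)\le Z_t^2+\ell_t+C$, (8) shows that $d\pi_{n_0}/d\pi\le\exp(n^{0.6})$ w.h.p. Combining the bounds, $|\tilde\psi-\psi|\le\epsilon_n+C\exp(-cn^{1/4})$ w.h.p.

(ii) The map $\psi(\theta)$ is quadratic, so (i) and Proposition 2 give $\psi(\tilde\theta)-\psi=O_p(n^{-1}b\log^3n)$. By Taylor's formula,

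$$\eta=T(\tilde\theta)(\mu-\tilde\mu,\ \lambda-\tilde\lambda)^T+\eta',\qquad|\eta'|=O_p(n^{-1}b\log^3n).$$

By (11), the term $\tilde V_t\eta'$ contributes $o_p(1)$ to the analogue of (12). Also

$$\|\tilde V_t\{T(\tilde\theta)-T(\theta_0)\}\|/\tilde\kappa_t\le C|\eta|\log n\xrightarrow{\mathcal P}0.$$

The proof of Proposition 3(ii) thus applies with $V_tT(\theta_0)$ in place of $V_t$, provided this matrix is square integrable.

To compute it, take $\theta$ near $\theta_0$ with $\psi(\theta)=\psi$. By (5), the sequence $(m_t,\log\{(m_t-\mu^*)/\lambda^*\})$ solves the filter recursion at $\theta$. Its derivative in $(\mu^*,\lambda^*)$ at $\theta_0$ is a bounded solution of $D'_{t+1}=A_tD'_t+B_tT(\theta_0)$. Since $\Pi_{t,i}\to0$, it equals $D_tT(\theta_0)$.

Hence the first row of $V_tT(\theta_0)$ is zero and the second is $-v_t^T/(\sqrt2\lambda)$, which is bounded. As $\Omega_{22}=\operatorname{var}(Z_t^2)/2$, the covariance is as stated.

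(iii) The law of $h_1$ does not depend on $\lambda$. Write $\lambda_n$ for the perturbed value. The likelihood ratio of $(h_1,Y_1,\dots,Y_n)$ under $\theta_n$ relative to $\theta_0$ is

$$\exp\Big[-\frac12\sum_{t\le n}\{L_t(u_t(\vartheta_n))-L_t(u_t)\}\Big],\qquad\vartheta_n=\big(\theta_n,(\mu+\lambda_nh_1,\ \ell_1)\big).$$

For $C>C_1$, Lemma A.2 shows that it tends to one in probability under $\theta_0$. By Scheffé's argument, the total variation distance tends to zero. Discarding $h_1$ can only reduce it. □
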